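\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\nn}{\mathbf n}
\newcommand{\pp}{\mathbf p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathsf R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\tr}{tr}
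\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The locally damped wave equation with a nonlinearity of arbitrary growth:\\ Stabilization and convergence to equilibrium of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the equation $u_{tt}+a(x)u_t-\Delta u+f(u)=0$ in a bounded three-dimensional domain. The damping needs to be active only near a part of the boundary. The function $f$ is defocusing and superlinear at infinity, with no upper bound on its growth, so that all energy-supercritical powers and exponential nonlinearities are allowed. We work with weak solutions that satisfy the balances of energy and momentum up to defect measures. They exist for all data of finite energy. First, under the usual sign condition on $f$, we prove that their energy decays exponentially, with constants independent of the data. Second, for analytic $f$ and without the sign condition, we prove that each of them converges in the energy norm to a single equilibrium. Like the method of good and bad times, recently devised for Cahn--Hilliard systems, the proof needs no smoothing effect: the {\L}ojasiewicz--Simon inequality is applied to time averages of the solution, which turn out to be uniformly bounded.
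\end{abstract}

\section{Introduction}

Semilinear wave equations with friction describe vibrating media subject to a nonlinear restoring force. In many applications the friction acts only on a part of the medium, for instance on an absorbing layer. One then asks whether every motion comes to rest and, when there are many rest states, whether it selects one of them.

In this work, $\Omega\subset\R^3$ is a bounded smooth domain and we consider the problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+a(x)u_t-\Delta u+f(u)=0&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\partial\Omega,\\
(u,u_t)|_{t=0}=(u_0,u_1)&\text{in }\Omega,
\end{cases}
\end{equation}
where $a\ge0$ may vanish on most of $\Omega$. With $F(z)=\int_0^zf$, the energy is
\[
E(u,u_t)=\frac12\int_\Omega u_t^2+J(u),\qquad J(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big).
\]
If $f$ grows like $|u|^{p-1}u$, the energy-critical exponent is $p=5$. For $p>5$, the energy controls no space-time norm that would give uniqueness or regularity, but global weak solutions exist \cite{Strauss}.

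Suppose first that $zf(z)\ge0$. Zuazua \cite{Zuazua} proved exponential decay of the energy for $p\le3$ and a damping located around the boundary. Dehman, Lebeau and Zuazua \cite{DLZ} reached $p<5$. Joly and Laurent \cite{JL} treated analytic $f$ with $p<5$ under the geometric control condition, and Laurent \cite{Laurent} studied $p=5$ on compact manifolds under additional assumptions. These proofs use unique continuation, which requires more integrability of $f'(u)$ than a supercritical weak solution is known to have. The result closest to ours is due to Aloui, Ibrahim and Nakanishi \cite{AIN}. By Morawetz estimates, they obtained exponential decay for nonlinearities of arbitrary growth in the whole space, or outside a star-shaped obstacle, with damping near infinity. In a bounded domain the multiplier has to be cut off, and this produces lower order terms that the dissipation does not control.

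Without the sign condition the equilibria may form a continuum. For analytic $f$ and damping on all of $\Omega$, convergence to one of them was proved by Jendoubi \cite{Jendoubi} for regular trajectories that are bounded in strong norms, and by Haraux and Jendoubi \cite{HJ} for energy solutions with subcubic growth. Wu and Zheng \cite{WZ} treated cubic growth with boundary dissipation. For constant damping, asymptotic regularity is known for $p=5$ \cite{KSZ} and, for supercritical growth, when the inertia is small \cite{Zelik}. Recent studies of the asymptotic behavior, such as \cite{LLN,MLS}, concern subquintic growth.

To our knowledge, both questions have remained open for supercritical nonlinearities in bounded domains, and the second one even when $a$ is a positive constant. We answer them with no upper bound on the growth of $f$. After constructing suitable weak solutions (Theorem \ref{T1}), we prove that
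\begin{itemize}
\item under the sign condition, they decay exponentially, uniformly with respect to the data (Theorem \ref{T2});
\item for analytic $f$, each of them converges to a single equilibrium (Theorem \ref{T3}).
\end{itemize}

The aim of proving convergence without regularization comes from Grasselli and Poiatti \cite{GP} and from Grasselli, Ouyang, Poiatti and Wu \cite{GOPW}, who considered Cahn--Hilliard systems whose weak solutions are not known to regularize. They use the {\L}ojasiewicz--Simon inequality only at \emph{good times}, when the dissipation is under control and the solution lies in a range where the potential is well behaved. At the remaining \emph{bad times}, the size of the dissipation makes up for the missing inequality. We use such a splitting for the uniform bound on $\int_0^\infty\|u_t\|\,dt$ in Theorem \ref{T3}. As in \cite{GOPW}, we also add an explicit decaying term to the energy in order to absorb remainders.

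For \eqref{eq} there are two obstructions. The dissipation $\int au_t^2$ controls no spatial derivative, so it cannot bound $u(t)$ at any time. Moreover, it only sees a part of $\Omega$. We therefore attach to each time $s$ a weighted \emph{time average} $U(s)$ of the solution. In three dimensions the Morawetz estimate \cite{Morawetz} says precisely that the Newtonian potential of the averaged $|uf(u)|$ is bounded. It follows that the functions $U(s)$ are uniformly bounded and equicontinuous. This plays the role of the separation property in \cite{GP,GOPW}. We then bound the fluctuation $u-U$ by the dissipation, through a Carleman estimate in which the superlinear term has a favorable sign. Weighted estimates of this type go back to Kato \cite{Kato}. The use of the sign of the nonlinearity in a Carleman estimate appears in \cite{AS}, and relative energies for supercritical waves in \cite{Struwe}. The new difficulty is that $U$ is not known to be Lipschitz continuous; it is resolved in Lemma \ref{LB}.

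The results are stated in Section \ref{S2}. Weak solutions are constructed in Section \ref{S3}. Section \ref{S4} contains the estimates for time averages, and Section \ref{S5} their consequences for large times.

\section{Main Results}\label{S2}

\subsection{Preliminaries}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\nn$ for the outer unit normal, which we extend smoothly to $\Ob$. The first Dirichlet eigenvalue of $-\Delta$ is $\lambda_1$, and $\cG$ is the inverse of the Dirichlet Laplacian $-\Delta$. Its kernel lies between $0$ and $(4\pi|x-y|)^{-1}$. We set $\|g\|_{-1}=\|\nabla\cG g\|$ and $J'(U)=-\Delta U+f(U)$. Functions are identified with the measures they define, and integrals without a domain are taken over $\Ob$. The stress tensor of $u$ is
\[
\mathsf S(u)=\nabla u\otimes\nabla u+\Big(\frac12u_t^2-\frac12|\nabla u|^2-F(u)\Big)I .
\]
The letters $c,C$ stand for positive constants that may change from line to line.

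\subsection{Statement of results}

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^3$ is bounded and smooth, and the following conditions hold.
\begin{itemize}
\item[(\textbf{H1})] $a\in C(\Ob)$, $a\ge0$, and there is $x_0\notin\Ob$ such that $a>0$ on
\[
\Gamma_0=\{x\in\partial\Omega:\ (x-x_0)\cdot\nn(x)\ge0\}.
\]
\item[(\textbf{H2})] $f\in C^2(\R)$, and there are $\delta\in(0,1]$ and $z_0>0$ such that
\[
zf(z)\ge(2+\delta)F(z)>0\qquad\text{for }|z|\ge z_0 .
\]
\end{itemize}
\end{assumption}

Condition (\textbf{H1}) is the classical multiplier condition \cite{Lions}. It holds whenever $a>0$ on $\partial\Omega$. Condition (\textbf{H2}) holds for $|z|^{p-1}z$ with any $p>2$, for every polynomial of odd degree at least three with positive leading coefficient, and for $\sinh z-\alpha z$, $\alpha\in\R$. It implies
\begin{equation}\label{AR}
F(z)\ge c|z|^{2+\delta}-C,\qquad |F(z)|\le C(1+|zf(z)|),\qquad \tfrac12zf(z)-F(z)\ge c|zf(z)|-C .
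\end{equation}

The next definition is modeled on the dissipative solutions of fluid dynamics (see, e.g., \cite{BFH}).

\begin{definition}\label{def}
Let $\Lambda\ge1$. A function $u$ is a \emph{suitable weak solution} of \eqref{eq} if the following holds.

(S1) The map $(u,u_t):[0,\infty)\to H^1_0(\Omega)\times L^2(\Omega)$ is bounded and weakly continuous, and $uf(u)\in L^1((0,\tau)\times\Omega)$ for all $\tau>0$. There is $b\in L^2_{\rm loc}((0,\infty)\times\partial\Omega)$ such that, for all $\zeta\in C_c^\infty((0,\infty)\times\Ob)$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\big(\nabla u\cdot\nabla\zeta-u_t\zeta_t+au_t\zeta+f(u)\zeta\big)=\int_0^\infty\!\!\int_{\partial\Omega}b\,\zeta .
\end{equation}

(S2) There are a function $\cE:[0,\infty)\to\R$ and a Radon measure $\sR$ on $(0,\infty)\times\Ob$, with values in the positive semidefinite symmetric matrices, such that $\sigma=\tr\sR$ has time marginal $\bar\sigma(t)\,dt$ and
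\begin{gather}
\Lambda^{-1}\bar\sigma(t)\le\cE(t)-E(u(t),u_t(t))\le\Lambda\bar\sigma(t)\quad\text{for a.e. }t>0,\label{defect}\\
\cE(t_2)+\int_{t_1}^{t_2}\!\!\int a\,(u_t^2+\Lambda^{-1}\sigma)\le\cE(t_1)\quad\text{for all }0\le t_1<t_2 .\label{energy}
\end{gather}

(S3) There are a vector measure $\pp$ with $|\pp|\le\Lambda\sigma$ and a Radon measure $\beta\ge\frac12b^2$ on $(0,\infty)\times\partial\Omega$ such that, for all $X\in C^1_c((0,\infty)\times\Ob;\R^3)$,
\begin{equation}\label{mom}
\int_0^\infty\!\!\int\big((\mathsf S(u)+\sR):\nabla X+(u_t\nabla u+\pp)\cdot(aX-X_t)\big)=\int_0^\infty\!\!\int_{\partial\Omega}X\cdot\nn\,d\beta .
\end{equation}
We say that $u$ \emph{starts from} $(u_0,u_1)$ if $(u,u_t)(0)=(u_0,u_1)$ and $\cE(0)=E(u_0,u_1)$.
\end{definition}

Here $b$ is the normal derivative of $u$, and \eqref{mom} is what one obtains on multiplying the equation by $X\cdot\nabla u$. A finite energy solution that is bounded on bounded time intervals is suitable, with $\cE=E$, $\sR=0$, $\pp=0$ and $\beta=\frac12b^2$. Forward time translates of suitable weak solutions are suitable. By weak continuity and the monotonicity of $\cE$,
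\begin{equation}\label{allt}
E(u(t),u_t(t))\le\cE(t)\qquad\text{for every }t\ge0 .
\end{equation}

\begin{theorem}\label{T1}
Let Assumption \ref{ass} hold, and let $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ with $F(u_0)\in L^1(\Omega)$. Then a suitable weak solution with $\Lambda=3/\delta$ starts from $(u_0,u_1)$.
\end{theorem}

From now on $\Lambda$ is fixed. All constants may depend on $\Omega$, $a$, $f$ and $\Lambda$.

\begin{theorem}\label{T2}
Let Assumption \ref{ass} hold, and suppose that $zf(z)\ge-\lambda_0z^2$ for all $z\in\R$, where $0\le\lambda_0<\lambda_1$. There are $C,\gamma>0$ such that every suitable weak solution satisfies
\[
E(u(t),u_t(t))\le\cE(t)\le Ce^{-\gamma t}\,\cE(0)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The set of equilibria is $\cS=\{\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega):\ J'(\varphi)=0\}$.

\begin{theorem}\label{T3}
Let Assumption \ref{ass} hold, and let $u$ be a suitable weak solution.

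(1) The distance of $(u(t),u_t(t))$ from $\cS\times\{0\}$ in $H^1_0(\Omega)\times L^2(\Omega)$ tends to zero as $t\to\infty$.

(2) If $f$ is real analytic, there are $\varphi\in\cS$ and $C_u>0$ such that $\cE(t)\to J(\varphi)$ and
\[
\|\nabla(u(t)-\varphi)\|+\|u_t(t)\|\le C_u(1+t)^{-\frac{\theta}{1-2\theta}}\qquad\text{for all }t\ge0,
\]
where $\theta\in(0,\frac12)$ depends only on $\Omega$ and $f$. Moreover, $\int_0^\infty\|u_t\|\,dt$ is bounded by a constant that depends on $u$ only through an upper bound for $\cE(0)$.
\end{theorem}

\begin{remark}
We neither assume nor prove uniqueness or regularity of solutions. We make no claim about weak solutions that violate (S2) or (S3), or about dampings that only satisfy the geometric control condition. The restriction to three dimensions is used in an essential way in Lemma \ref{Lbd}.
\end{remark}

\section{Existence of Global Weak Solutions}\label{S3}

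We first note that (S1) implies the virial identity
\begin{equation}\label{vir}
\int_0^\infty\!\!\int\Big(\psi\big(|\nabla u|^2-u_t^2+uf(u)\big)+u\nabla u\cdot\nabla\psi+uu_t(a\psi-\psi_t)\Big)=0
\end{equation}
for all $\psi\in C_c^\infty((0,\infty)\times\Ob)$. Indeed, \eqref{weak} extends by density to bounded functions $\zeta\in H^1((0,\infty)\times\Omega)$ that vanish on the lateral boundary and have compact support in time. We take $\zeta=\psi\max\{-M,\min\{u,M\}\}$ and let $M\to\infty$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
For integers $k\ge z_0$, let $f_k=f$ on $[-k,k]$ and $f_k(z)=f(\pm k)|z/k|^{1+\delta}$ for $\pm z>k$, and let $F_k(z)=\int_0^zf_k$. The function $zf_k-(2+\delta)F_k$ is constant on each of the two half-lines $\pm z>k$. Hence, uniformly in $k$,
\begin{equation}\label{ARk}
F_k\ge-C,\qquad zf_k(z)-(2+\delta)F_k(z)\ge-C .
\end{equation}
Since $|f_k'(z)|\le C_k(1+|z|)$, problem \eqref{eq} with nonlinearity $f_k$ and data $(\max\{-k,\min\{u_0,k\}\},u_1)$ has a global solution $u^k$ that is continuous in the energy space. Its energy $E_k$ satisfies $E_k'=-\int a(u^k_t)^2$, and $E_k(0)\to E(u_0,u_1)$ by dominated convergence. As $f_k(u^k)\in C([0,\infty);L^2(\Omega))$, the linear theory \cite[Chapter I]{Lions} gives $\partial_\nn u^k\in L^2_{\rm loc}$. It also gives \eqref{weak} and \eqref{mom} for $u^k$, with $b=\partial_\nn u^k$, $\beta=\frac12b^2$, $\sR=0$ and $\pp=0$.

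The energy identity bounds $(u^k,u^k_t)$ in $H^1_0\times L^2$ and $F_k(u^k)$ in $L^1$, uniformly in time. Multiplying the equation by $u^k$ bounds $u^kf_k(u^k)$ in $L^1((0,\tau)\times\Omega)$ for each $\tau$, so $f_k(u^k)$ is equi-integrable there. Taking $X=\eta(t)\nn(x)$ in \eqref{mom}, with a cutoff function $\eta$, bounds $\partial_\nn u^k$ in $L^2_{\rm loc}$. Along a subsequence we thus have, for every $\tau$,
\[
u^k\to u\ \text{ in }C([0,\tau];L^2)\text{ and a.e.},\qquad u^k_t\to u_t\ \text{ in }C([0,\tau];H^{-2}),\qquad f_k(u^k)\to f(u)\ \text{ in }L^1((0,\tau)\times\Omega).
\]
Moreover, $\partial_\nn u^k\rightharpoonup b$ in $L^2_{\rm loc}$, $\frac12|\partial_\nn u^k|^2\rightharpoonup\beta\ge\frac12b^2$ as measures, and $E_k\to\cE$ pointwise by Helly's theorem. Together with Fatou's lemma, this gives (S1) and the initial conditions.

Passing to a further subsequence, we define measures on $(0,\infty)\times\Ob$ as the weak-$*$ limits
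\begin{gather*}
(u^k_t-u_t)^2\rightharpoonup\kappa,\qquad\nabla(u^k-u)\otimes\nabla(u^k-u)\rightharpoonup\mathsf Q,\qquad(u^k_t-u_t)\nabla(u^k-u)\rightharpoonup\pp,\\
F_k(u^k)-F(u)\rightharpoonup\pi,\qquad u^kf_k(u^k)-uf(u)\rightharpoonup\varpi .
\end{gather*}
By \eqref{ARk} and Fatou's lemma, $\varpi\ge(2+\delta)\pi\ge0$. Comparing \eqref{vir} for $u^k$ and for $u$, we find
\[
\kappa=\tr\mathsf Q+\varpi .
\]
Therefore \eqref{mom} holds in the limit with
\[
\sR=\mathsf Q+\big(\tfrac12\kappa-\tfrac12\tr\mathsf Q-\pi\big)I=\mathsf Q+\big(\tfrac12\varpi-\pi\big)I\ge0,
\]
and $\frac\delta2\kappa\le\sigma\le\frac32\kappa$. We also have $|\pp|\le\frac12(\kappa+\tr\mathsf Q)\le\kappa$. The measure $\frac12\kappa+\frac12\tr\mathsf Q+\pi$ lies between $\frac12\kappa$ and $\kappa$, and its time marginal is $(\cE-E(u,u_t))\,dt$. Finally, the energy identities give $\cE(t_2)+\int_{t_1}^{t_2}\!\int a(u_t^2+\kappa)=\cE(t_1)$. Thus (S2) and (S3) hold with $\Lambda=3/\delta$. \qed

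\section{Estimates for Time Averages}\label{S4}

Throughout this section $u$ is a suitable weak solution, and we translate the coordinates so that $x_0=0$. Let $\cE_\infty=\lim_{t\to\infty}\cE(t)$, which is finite by \eqref{AR}, and set
\[
K=\operatorname*{ess\,sup}_{t>0}\big(\|u_t\|^2+\|\nabla u\|^2+\bar\sigma\big)+\cE(0)-\cE_\infty\le C(1+|\cE(0)|).
\]
Using (\textbf{H1}), we fix $\chi,\chi_1\in C^\infty(\Ob;[0,1])$ such that
\[
\chi=0\ \text{ near }\Gamma_0,\qquad \chi_1=1\ \text{ on }\omega:=\supp(1-\chi),\qquad a\ge a_0>0\ \text{ on }\supp\chi_1 .
\]
In particular, $\chi\,x\cdot\nn\le0$ on $\partial\Omega$.

\subsection{The averaged identities}
For $T\ge1$ and $s\ge1$, consider the probability density on $(0,\infty)$
\[
\eta(t)=\eta_s(t)=c_s\min\{t,1\}\,e^{-|t-s|/T},\qquad \tfrac1{2T}\le c_s\le\tfrac1T .
\]
It satisfies
\begin{equation}\label{eta}
|\eta'|\le\frac\eta T+3e^{-s/T}\mathbf 1_{(0,1)},\qquad \int_0^\infty\eta\,|z-z(s)|^2\,dt\le4T^2\int_0^\infty\eta\,|z'|^2\,dt .
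\end{equation}
The second inequality follows by an integration by parts, because $\eta'\ge\eta/T$ on $(0,s)$ and $\eta'=-\eta/T$ on $(s,\infty)$. For a function or a measure $G$ we write
\[
\av G=\int_0^\infty\eta\,G\,dt,\qquad\{G\}=\int_0^\infty(a\eta-\eta')\,G\,dt,
\]
and we set
\[
U=U(s)=\av u,\qquad h=\{u_t\},\qquad \cD=\int a\av{u_t^2+\sigma},\qquad\Theta=\Theta(s)=\cD+Ke^{-s/T}.
\]

We test \eqref{weak}, \eqref{vir} and \eqref{mom} with $\eta(t)$ times a function of $x$. For all smooth $\zeta,\psi,X$ on $\Ob$, this gives
\begin{gather}
\int\big(\nabla U\cdot\nabla\zeta+(\av{f(u)}+h)\zeta\big)=\int_{\partial\Omega}\av b\,\zeta,\label{A1}\\
\int\Big(\psi\av{|\nabla u|^2-u_t^2+uf(u)}-\tfrac12\Delta\psi\av{u^2}+\psi\{uu_t\}\Big)=0,\label{A2}\\
\int\Big(\av{\mathsf S(u)+\sR}:\nabla X+X\cdot\{u_t\nabla u+\pp\}\Big)=\int_{\partial\Omega}X\cdot\nn\,d\av\beta .\label{A3}
\end{gather}
To justify this, use first the compactly supported Lipschitz weights $(\eta-\tau)^+$. The choices $\psi=1$ and $X=\nn$ show, by monotone convergence as $\tau\downarrow0$, that
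\begin{equation}\label{fin}
\int\av{|uf(u)|}+\av\beta(\partial\Omega)\le C(1+|\cE(0)|).
\end{equation}
The three identities then follow by dominated convergence.

We extend $\cE$ by $\cE(0)$ to negative times and introduce the Lyapunov function
\[
Z(s)=\frac1{2T}\int_\R e^{-|t-s|/T}\cE(t)\,dt+Ke^{-s/T}.
\]

\begin{lemma}\label{LZ}
As $s\to\infty$ we have $Z(s)\to\cE_\infty$ and $\Theta(s)\to0$. For $s\ge1$,
\[
\Theta\le-(2\Lambda+T)Z',\qquad|Z-\av\cE|\le CKe^{-s/T},\qquad\cE(s)-\cE_\infty\le2(Z(s)-\cE_\infty).
\]
\end{lemma}

\noindent\textbf{Proof.}
We have $-Z'(s)=\frac1{2T}\int e^{-|t-s|/T}(-d\cE(t))+\frac KTe^{-s/T}$. The first inequality thus follows from \eqref{energy}, and both limits follow by dominated convergence. The probability density $\frac1{2T}e^{-|t-s|/T}$ is at most $\eta$ on $(1,\infty)$, so it differs from $\eta$ by at most $3e^{-s/T}$ in $L^1(\R)$. Since the oscillation of $\cE$ is at most $K$, we get the second inequality. The third one holds because $\cE$ is nonincreasing. \qed

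\subsection{Boundedness of the averages}
In the rest of this section we assume that $\cE(0)\le E_0$. Constants may depend on $E_0$. They do not depend on $u$ or $s$ and, until $T$ is fixed, they do not depend on $T$.

\begin{lemma}\label{Lbd}
We have
\begin{equation}\label{kato}
\sup_{y\in\Ob}\int\frac{\av{|uf(u)|}(x)}{|x-y|}\,dx\le C .
\end{equation}
Moreover, there are a constant $M_0$ and a function $\mu$, with $\mu(\ell)\ge\ell^2$ and $\mu(\ell)\to0$ as $\ell\to0$, both independent of $u$, $s$ and $T$, such that $U\in C(\Ob)$, $U=0$ on $\partial\Omega$, and
\[
|U|\le M_0,\qquad|U(x)-U(y)|\le\mu(\ell)\quad\text{whenever }|x-y|\le4\ell .
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $W=(|x-y|^2+\tau^2)^{1/2}$ with $\tau>0$. Then
\[
|\nabla W|\le1,\qquad\nabla^2W\ge0,\qquad\frac2W\le\Delta W\le\frac3{|x-y|},\qquad\Delta^2W=-\frac{15\tau^4}{W^7}\le0 .
\]
We add \eqref{A3} with $X=\nabla W$ to \eqref{A2} with $\psi=\frac12\Delta W$ and obtain
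\begin{multline*}
\int\Big(\av{\nabla u\otimes\nabla u+\sR}:\nabla^2W+\Delta W\av{\tfrac12uf(u)-F(u)}-\tfrac14\Delta^2W\av{u^2}\Big)\\
=\int_{\partial\Omega}\partial_\nn W\,d\av\beta-\int\Big(\nabla W\cdot\{u_t\nabla u+\pp\}+\tfrac12\Delta W\{uu_t\}\Big).
\end{multline*}
The right-hand side is at most $C$, by \eqref{eta}, \eqref{fin} and Hardy's inequality. The first and third terms on the left are nonnegative. Using \eqref{AR} and letting $\tau\to0$, we get \eqref{kato}.

By \eqref{A1}, for every $M\ge1$,
\[
U=-\cG\big(\av{f(u)\mathbf 1_{|u|\le M}}+h\big)-\cG\av{f(u)\mathbf 1_{|u|>M}} .
\]
Since $\|h\|\le C$, the first term is bounded by a constant $C_M$ in $H^2\cap H^1_0\subset C^{1/2}(\Ob)$. By \eqref{kato}, the second term is at most $C/M$ in absolute value. Hence $U$ is a uniform limit of continuous functions vanishing on $\partial\Omega$, it is uniformly bounded, and $|U(x)-U(y)|\le C_M|x-y|^{1/2}+C/M$ for all $M$. \qed

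\subsection{Control of the fluctuation}
We set
\[
v=u-U,\qquad\cF=F(u)-F(U)-f(U)v,\qquad q=v^2+|uf(u)|\mathbf 1_{|u|>M_1}.
\]
Here $M_1\ge z_0+2M_0+1$ is so large that $\frac12(1-M_0/M_1)>1/(2+\delta)$. We claim that
\begin{gather}
|f(u)-f(U)-f'(U)v|+|\cF|+|v(f(u)-f(U))|\le Cq,\label{p1}\\
v(f(u)-f(U))\ge cq-Cv^2,\qquad\tfrac12v(f(u)-f(U))-\cF\ge cq-Cv^2 .\label{p2}
\end{gather}
For $|u|\le M_1$ this is Taylor's formula. For $|u|>M_1$ it follows from (\textbf{H2}), since then $|v|\ge1$ and $(1-M_0/M_1)\,uf(u)\le vf(u)\le2uf(u)$.

Let $g=\av{f(u)}-f(U)$. Since $\av v=0$, \eqref{p1} and \eqref{A1} give
\begin{equation}\label{g}
|g|\le C\av q,\qquad J'(U)=-g-h .
\end{equation}
For a Borel set $B\subset\Ob$, define
\[
\cA(B)=\int_B\av{u_t^2+|\nabla v|^2+q+\sigma},\qquad\cA=\cA(\Ob),\qquad\Err=\sqrt{\cD\cA}+\frac\cA T+\Theta .
\]
These quantities are finite by \eqref{fin}. From \eqref{eta} and the Cauchy--Schwarz inequality,
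\begin{equation}\label{err}
\int\Big(|\{vu_t\}|+|\{u_t\nabla v+\pp\}|\Big)+\|h\|^2\le C\,\Err .
\end{equation}

We now rewrite the averaged identities in terms of $v$. Subtracting \eqref{A1} with $\zeta=\psi U\in H^1_0\cap L^\infty$ from \eqref{A2} yields
\begin{equation}\label{R2}
\int\Big(\psi\av{|\nabla v|^2-u_t^2+v(f(u)-f(U))}-\tfrac12\Delta\psi\av{v^2}+\psi\{vu_t\}\Big)=0 .
\end{equation}
Let $\mathsf P(z)=\nabla z\otimes\nabla z-\frac12|\nabla z|^2I$. Then $\av{\mathsf P(u)}=\mathsf P(U)+\av{\mathsf P(v)}$ and $\av{F(u)}=F(U)+\av\cF$. So \eqref{A3} becomes
\begin{equation}\label{R3}
\int\Big(\av{\mathsf P(v)+(\tfrac12u_t^2-\cF)I+\sR}:\nabla X+X\cdot\{u_t\nabla v+\pp\}\Big)=-\cB(X),
\end{equation}
where
\[
\cB(X)=\int\big(\mathsf P(U):\nabla X+(f(U)+h)\,X\cdot\nabla U\big)-\int_{\partial\Omega}X\cdot\nn\,d\av\beta .
\]
Up to a boundary term, $\cB(X)$ is formally equal to $-\int g\,X\cdot\nabla U$. This product need not be integrable. The next lemma shows that the continuity of $U$ is nevertheless enough to estimate $\cB$.

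\begin{lemma}\label{LB}
There is $\ell_0>0$ with the following property. Let $\ell\le\ell_0$, $y\in\Ob$ and $D=\Omega\cap B_{2\ell}(y)$. Let $X$ be a smooth field on $\Ob$, supported in $B_\ell(y)$, with $|X|\le\ell N$, $|\nabla X|\le N$, and $X\cdot\nn\le0$ on $\partial\Omega$. Then
\[
\cB(X)\ge-CN\int_D\big(\mu(\ell)|g|+h^2\big).
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $V\in U+H^1_0(D)$ solve $\Delta V=f(U)$ in $D$, and let $\xi=U-V$. By Lemma \ref{Lbd} and the maximum principle,
\[
|V-U(y)|+|\xi|\le C\mu(\ell)\quad\text{in }D .
\]
The function $V$ vanishes on $\partial\Omega\cap B_{2\ell}(y)$, and $|V|\le C\mu(\ell)$ if this set is nonempty. Interior and boundary elliptic estimates at the scale $\ell$ give
\[
V\in W^{2,4}(\Omega\cap B_{3\ell/2}(y)),\qquad|\nabla V|\le C\mu(\ell)/\ell\quad\text{in }\Omega\cap B_\ell(y).
\]
Testing $\Delta\xi=g+h$ with the bounded function $\xi\in H^1_0(D)$, we obtain
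\begin{equation}\label{xi}
\int_D|\nabla\xi|^2\le C\int_D\big(\mu(\ell)|g|+\ell^2h^2\big).
\end{equation}

Put $Y=X\cdot\nabla V\in W^{1,4}(\Omega)$. For $z\in C_c^\infty(\Omega)$, an integration by parts shows that
\[
\int\big(\nabla V\otimes\nabla z+\nabla z\otimes\nabla V-(\nabla V\cdot\nabla z)I\big):\nabla X=\int\big(\nabla z\cdot\nabla Y-f(U)\,X\cdot\nabla z\big).
\]
By density, this holds for every $z$ that agrees with a function in $H^1_0(\Omega)$ near $\supp X$. We take $z=U-\frac12V$, for which the tensor on the left equals $\mathsf P(U)-\mathsf P(\xi)$. By \eqref{A1}, which extends to $\zeta=Y$, and by Green's formula for $V$,
\[
\int\nabla z\cdot\nabla Y=\int_{\partial\Omega}\big(\av b-\tfrac12\partial_\nn V\big)Y-\int\big(\tfrac12f(U)+g+h\big)Y .
\]
On $\partial\Omega$ we have $Y=(X\cdot\nn)\,\partial_\nn V$. Combining these identities gives
\[
\cB(X)=\int\big(\mathsf P(\xi):\nabla X-gY+h\,X\cdot\nabla\xi\big)+\int_{\partial\Omega}X\cdot\nn\,\Big(\big(\av b-\tfrac12\partial_\nn V\big)\partial_\nn V-\av\beta\Big).
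\]
The boundary integral is nonnegative, because $X\cdot\nn\le0$ and
\[
\av\beta\ge\tfrac12\av b^2\ge\big(\av b-\tfrac12\partial_\nn V\big)\partial_\nn V .
\]
The conclusion follows from \eqref{xi} and $|Y|\le CN\mu(\ell)$. \qed

\medskip
We can now prove the main estimate of the paper.

\begin{proposition}\label{P}
For every $E_0$ there are $T\ge1$ and $C>0$ such that, for every suitable weak solution with $\cE(0)\le E_0$ and every $s\ge1$,
\[
\cA+|Z(s)-J(U(s))|+\|J'(U(s))\|_{-1}^2\le C\,\Theta(s).
\]
\end{proposition}

\noindent\textbf{Proof.}
\emph{Step 1. The damped region.} We apply the second inequality in \eqref{eta} to $z=u(\cdot,x)$. Since the mean minimizes the quadratic deviation, we get
\[
\av{v^2}\le4T^2\av{u_t^2}\quad\text{a.e. in }\Omega .
\]
Recall that $a\ge a_0$ on $\supp\chi_1$. Taking $\psi=\chi_1$ in \eqref{R2} and using \eqref{p2} and \eqref{err}, we find
\begin{equation}\label{layer}
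\cA(\omega)\le CT^2\cD+C\,\Err .
\end{equation}

\emph{Step 2. The weight.} Let $r=|x|$, which is bounded and bounded away from zero on $\Ob$. For a large parameter $\lambda$, put
\[
m(r)=e^{\lambda r^2/2},\qquad W(x)=w(r),\qquad w'(r)=\int_0^rm^2\le\frac{m(r)^2}{\lambda r}.
\]
The matrix $\nabla^2W$ has the eigenvalue $m^2$ in the radial direction and the eigenvalue $w'/r>0$ in the angular directions. For large $\lambda$ we have $m^2\le\Delta W\le2m^2$. Moreover, $\Delta^2W=w''''+4w'''/r$.

Let $z\in H^1_0(\Omega)$, extended by zero. Integrating by parts along each ray, we obtain
\begin{align*}
\int_0^\infty\Big(m^2|\partial_rz|^2-\tfrac14\Delta^2W\,z^2\Big)r^2\,dr
&=\int_0^\infty\Big(m^2|\partial_r(rz)|^2-\tfrac14(m^2)''(rz)^2\Big)dr\\
&=\int_0^\infty\Big(|\partial_r(rmz)|^2+\tfrac12(mm''-m'^2)(rz)^2\Big)dr .
\end{align*}
Since $mm''-m'^2=\lambda m^2$, this means that
\begin{equation}\label{carl}
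\int\Big(m^2|\partial_rz|^2-\tfrac14\Delta^2W\,z^2\Big)=\int\Big(r^{-2}|\partial_r(rmz)|^2+\frac\lambda2m^2z^2\Big).
\end{equation}

\emph{Step 3. The weighted estimate.} We add \eqref{R3} with $X=\chi\nabla W$ to \eqref{R2} with $\psi=\frac12\Delta W$. Outside $\omega$ we have $\nabla X=\nabla^2W$. By \eqref{p1} and \eqref{err},
\begin{multline}\label{sum}
\int\Big(\av{\nabla v\otimes\nabla v+\sR}:\nabla^2W-\tfrac14\Delta^2W\av{v^2}+\Delta W\av{\tfrac12v(f(u)-f(U))-\cF}\Big)\\
\le-\cB(X)+C_\lambda\big(\cA(\omega)+\Err\big).
\end{multline}
Apply \eqref{carl} to $z=v(t)$ and use \eqref{p2}. For large $\lambda$, the term $\frac\lambda2m^2v^2$ dominates the negative term $-C\Delta W\,v^2$. Hence the left-hand side of \eqref{sum} is at least
\[
c_*\int m^2\av q+c_\lambda\int\av{|\nabla v|^2+\sigma},
\]
where $c_*>0$ does not depend on $\lambda$ and $c_\lambda>0$.

To estimate $\cB(X)$, let $\ell=1/\lambda$. Choose a nonnegative partition of unity $\{\psi_j\}$ on $\Ob$, with $|\nabla\psi_j|\le C\lambda$, subordinate to balls $B_\ell(y_j)$ with $y_j\in\Ob$ whose doubles have bounded overlap. On each ball $B_{2\ell}(y_j)$, the weight $m^2$ is comparable to $m^2(|y_j|)$, uniformly in $\lambda$. Since $w'\le C\ell m^2$ and $\chi\,x\cdot\nn\le0$, the field $\psi_jX$ satisfies the hypotheses of Lemma \ref{LB} with $N=Cm^2(|y_j|)$. Summing over $j$ and using \eqref{g} and \eqref{err}, we obtain
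\[
-\cB(X)\le C\mu(1/\lambda)\int m^2\av q+C_\lambda\,\Err ,
\]
with $C$ independent of $\lambda$. We now fix $\lambda$ so large that, in addition, $C\mu(1/\lambda)\le c_*/2$. This choice depends on $E_0$ but not on $T$. We conclude that
\[
\int\av{|\nabla v|^2+q+\sigma}\le C\big(\cA(\omega)+\Err\big).
\]

\emph{Step 4. Conclusion.} Identity \eqref{R2} with $\psi=1$, together with \eqref{p1}, gives the same bound for $\int\av{u_t^2}$. In view of \eqref{layer},
\[
\cA\le C\Big(T^2\cD+\sqrt{\cD\cA}+\frac\cA T+\Theta\Big),
\]
where $C$ is independent of $T$. We fix $T=\max\{1,2C\}$ and use Young's inequality to get $\cA\le C\Theta$. Consequently, $\Err\le C\Theta$.

Next, we have
\[
\av{E(u,u_t)}-J(U)=\int\av{\tfrac12u_t^2+\tfrac12|\nabla v|^2+\cF}.
\]
By \eqref{defect}, \eqref{p1} and Lemma \ref{LZ}, it follows that $|Z-J(U)|\le C\Theta$. Finally, $|g|\le C+\av{|uf(u)|}$, so \eqref{kato} gives $\cG|g|\le C$. Hence
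\[
\|g\|_{-1}^2=\int g\,\cG g\le C\int|g|\le C\cA .
\]
By \eqref{g} and \eqref{err}, $\|J'(U)\|_{-1}^2\le C\Theta$. \qed

\section{Stabilization and Convergence to a Single Equilibrium}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
The sign condition gives $f(0)=0$ and $F(z)\ge-\frac12\lambda_0z^2$. Hence $\cE\ge0$ and $K\le C\cE(0)$.

\emph{Step 1. Bounded energies.} Assume that $\cE(0)\le E_0$, and take $T$ from Proposition \ref{P}. We have
\[
\Big(1-\frac{\lambda_0}{\lambda_1}\Big)\|\nabla U\|^2\le\int\big(|\nabla U|^2+Uf(U)\big)\le\|J'(U)\|_{-1}\|\nabla U\| .
\]
Since $|U|\le M_0$, we also have $J(U)\le C\|\nabla U\|^2$. Proposition \ref{P} and Lemma \ref{LZ} yield $Z\le C\Theta\le-CZ'$ on $[1,\infty)$. As $Z(1)\le C\cE(0)$ and $\cE(s)\le2Z(s)$, we conclude that
\begin{equation}\label{semi}
\cE(t)\le C(E_0)\,e^{-\gamma(E_0)t}\,\cE(0)\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Step 2. Large energies.} In this step the constants do not depend on $\cE(0)$. Let
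\[
\cA_0(B)=\int_B\av{u_t^2+|\nabla u|^2+|uf(u)|+\sigma},\qquad\cA_0=\cA_0(\Ob),\qquad\Err_0=\sqrt{\cD\cA_0}+\frac{\cA_0}T+\Theta .
\]
As in \eqref{err}, the terms of the form $\{\cdot\}$ in \eqref{A2} and \eqref{A3} are bounded by $C\,\Err_0$. We add \eqref{A3} with $X=\chi x$ to \eqref{A2} with $\psi=\frac32$. The boundary term is nonpositive, so \eqref{AR} gives
\[
\int\av{|\nabla u|^2+|uf(u)|+\sigma}\le C\big(1+\cA_0(\omega)+\Err_0\big).
\]
Identity \eqref{A2} with $\psi=1$ gives the same bound for $\int\av{u_t^2}$. With $\psi=\chi_1$, it gives
\[
\cA_0(\omega)\le C\Big(1+\int\av{u^2}+\Err_0\Big).
\]
By \eqref{AR}, $z^2\le\tau|zf(z)|+C_\tau$ for every $\tau>0$. Choosing $\tau$ small and $T$ large, we obtain $\cA_0\le C(1+\Theta)$. Since $\av\cE\le C(1+\cA_0)$, Lemma \ref{LZ} implies $Z\le C(1-Z')$. Therefore there are $C_1\ge1$ and $\gamma_1>0$ such that
\[
\cE(t)\le C_1\big(e^{-\gamma_1t}\cE(0)+1\big)\qquad\text{for all }t\ge0 .
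\]

\emph{Step 3. Conclusion.} We use \eqref{semi} with $E_0=2C_1$ and set $\gamma=\min\{\gamma_1,\gamma(E_0)\}$. If $\cE(0)\le1$, there is nothing more to prove. Otherwise, define $t_*>0$ by $e^{-\gamma_1t_*}\cE(0)=1$. For $t\le t_*$, Step 2 gives $\cE(t)\le2C_1e^{-\gamma_1t}\cE(0)$, and in particular $\cE(t_*)\le E_0$. For $t\ge t_*$, we apply \eqref{semi} to $u(t_*+\cdot)$ and find
\[
\cE(t)\le Ce^{-\gamma(t-t_*)}\le Ce^{-\gamma t}\cE(0).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
By the maximum principle, $|\varphi|\le z_0$ for every $\varphi\in\cS$. Hence $\cS$ is compact in $W^{2,4}(\Omega)$. We use the following form of Simon's inequality \cite{Simon}, for which we refer to \cite{Jendoubi,Jendoubi2}.

\begin{lemma}[{\L}ojasiewicz--Simon inequality]\label{LS}
Let $f$ be real analytic and let $\varphi\in\cS$. There are $\theta_\varphi\in(0,\frac12)$ and $\rho_\varphi,C_\varphi>0$ such that
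\[
|J(V)-J(\varphi)|^{1-\theta_\varphi}\le C_\varphi\|J'(V)\|
\]
for all $V\in W^{2,4}(\Omega)\cap H^1_0(\Omega)$ with $\|V-\varphi\|_{W^{2,4}}<\rho_\varphi$.
\end{lemma}

The next lemma transfers this inequality to bounded functions in $H^1_0(\Omega)$.

\begin{lemma}\label{LS2}
Let $\mathcal K=\{U\in H^1_0(\Omega):\ |U|\le M_0\}$.

(1) If $U_k\in\mathcal K$ and $\|J'(U_k)\|_{-1}\to0$, then a subsequence converges in $H^1_0(\Omega)$ to some $\varphi\in\cS$, and $J(U_k)\to J(\varphi)$ along this subsequence.

(2) If $f$ is real analytic, then $J(\cS)$ is finite. There are $\theta\in(0,\frac12)$, depending only on $\Omega$ and $f$, and $\varepsilon_0,C>0$, such that
\[
\dist\big(J(U),J(\cS)\big)^{1-\theta}\le C\|J'(U)\|_{-1}\qquad\text{whenever }U\in\mathcal K\text{ and }\|J'(U)\|_{-1}\le\varepsilon_0 .
\]
\end{lemma}

\noindent\textbf{Proof.}
For $U\in\mathcal K$, set $\widetilde U=-\cG f(U)$. These functions are bounded in $W^{2,4}(\Omega)\subset L^\infty(\Omega)$, and
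\[
\|\nabla(U-\widetilde U)\|=\|J'(U)\|_{-1},\qquad J'(\widetilde U)=f(\widetilde U)-f(U).
\]
In (1), a subsequence of $\widetilde U_k$ converges in $H^1_0(\Omega)$ to some $\varphi$, and $U_k$ has the same limit. Then $f(U_k)\to f(\varphi)$ in $L^4(\Omega)$. Thus $\varphi\in\cS$, $\widetilde U_k\to\varphi$ in $W^{2,4}(\Omega)$, and $J(U_k)\to J(\varphi)$.

For (2), cover $\cS$ by finitely many of the balls given by Lemma \ref{LS}, with centers $\varphi_i$, and let $\theta=\min_i\theta_{\varphi_i}$. Every equilibrium in the $i$-th ball has energy $J(\varphi_i)$, so $J(\cS)$ is finite. By the proof of (1), if $\varepsilon_0\le1$ is small enough, then $\widetilde U$ belongs to one of these balls. It remains to apply Lemma \ref{LS} to $\widetilde U$ and to note that
\[
\|J'(\widetilde U)\|\le C\|J'(U)\|_{-1},\qquad|J(\widetilde U)-J(U)|\le C\|J'(U)\|_{-1}^2 .
\]
The last bound follows from Taylor's formula at $U$. \qed

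\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $\cE(0)\le E_0$ and fix $T$ as in Proposition \ref{P}. If $K=0$, then $u\equiv0$ is an equilibrium, $\cE\equiv0$, and the statements are trivial. So we assume $K>0$, which gives $\Theta>0$.

For $\varphi\in\cS$, we have $F(z)-F(\varphi)-f(\varphi)(z-\varphi)\ge-C(z-\varphi)^2$ for all $z\in\R$. Expanding the energy around $\varphi$ and using \eqref{allt}, we get
\begin{equation}\label{up}
\|u_t(t)\|^2+\|\nabla(u(t)-\varphi)\|^2\le2\big(\cE(t)-J(\varphi)\big)+C\|u(t)-\varphi\|^2\qquad\text{for all }t\ge0 .
\end{equation}

(1) Let $s_k\to\infty$. Since $\Theta(s_k)\to0$, Proposition \ref{P} and Lemma \ref{LS2}(1) provide a subsequence along which $U(s_k)\to\varphi\in\cS$ in $H^1_0(\Omega)$, with $J(\varphi)=\lim Z(s_k)=\cE_\infty$. By \eqref{eta},
\[
\|u(s)-U(s)\|^2\le4T^2\av{\|u_t\|^2}\le C\Theta(s).
\]
So $u(s_k)\to\varphi$ in $L^2(\Omega)$, and \eqref{up} gives convergence in the energy norm. This proves (1). It also shows that $\cE_\infty\in J(\cS)$.

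(2) Let $d(\cdot)=\dist(\cdot,J(\cS))$. By Proposition \ref{P}, there is $\Theta_0\in(0,1]$, depending on $E_0$, such that $\Theta(s)\le\Theta_0$ implies $\|J'(U(s))\|_{-1}\le\varepsilon_0$. We call $s\ge1$ a \emph{good time} if $\Theta(s)\le\Theta_0$, and a \emph{bad time} otherwise.

At a good time, Proposition \ref{P} and Lemma \ref{LS2}(2) give
\[
d(Z(s))^{1-\theta}\le C\Theta(s)^{1-\theta}+C\|J'(U(s))\|_{-1}\le C\sqrt{\Theta(s)} .
\]
At a bad time, we only use that $Z$ is bounded in terms of $E_0$, so that
\[
d(Z(s))^{1-\theta}\le C\le C\sqrt{\Theta(s)/\Theta_0}.
\]
Together with Lemma \ref{LZ}, this shows that
\begin{equation}\label{ode}
d(Z)^{2(1-\theta)}\le C\Theta\le-CZ'\qquad\text{on }[1,\infty).
\end{equation}
The function $Z$ is strictly decreasing, so $d(Z)$ vanishes at finitely many times at most. At all other times,
\[
\sqrt\Theta=\frac\Theta{\sqrt\Theta}\le-C\,\frac{Z'}{d(Z)^{1-\theta}} .
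\]
On the other hand, $\int_s^\infty\eta_{s'}(t)\,ds'\ge\frac12$ for $t\ge s\ge1$, and $\av{\|u_t\|}\le\sqrt\cA\le C\sqrt\Theta$. By Fubini's theorem,
\begin{equation}\label{len}
\int_s^\infty\|u_t\|\,dt\le C\int_s^\infty\sqrt{\Theta(s')}\,ds'\le C\int_{\cE_\infty}^{Z(s)}\frac{dz}{d(z)^{1-\theta}} .
\end{equation}
Since $J(\cS)$ is finite, the last integral is bounded in terms of $E_0$. This proves the bound on $\int_0^\infty\|u_t\|\,dt$. In particular, $u(t)$ has a limit $\varphi$ in $L^2(\Omega)$. By the proof of (1), $\varphi\in\cS$ and $J(\varphi)=\cE_\infty$.

For large $s$ we have $d(Z(s))=Z(s)-\cE_\infty$. Integrating \eqref{ode} gives $Z(s)-\cE_\infty\le C_us^{-1/(1-2\theta)}$. By Lemma \ref{LZ} and \eqref{len},
\[
\cE(s)-J(\varphi)\le C_us^{-\frac1{1-2\theta}},\qquad\|u(s)-\varphi\|\le C\big(Z(s)-\cE_\infty\big)^\theta\le C_us^{-\frac\theta{1-2\theta}} .
\]
Inserting these bounds into \eqref{up} gives the stated rate and completes the proof. \qed

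\begin{thebibliography}{99}\small
\bibitem{AS} S. Alexakis and A. Shao, Global uniqueness theorems for linear and nonlinear waves, J. Funct. Anal. 269 (2015), 3458--3499.
\bibitem{AIN} L. Aloui, S. Ibrahim and K. Nakanishi, Exponential energy decay for damped Klein--Gordon equation with nonlinearities of arbitrary growth, Comm. Partial Differential Equations 36 (2011), 797--818.
\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, Solution semiflow to the isentropic Euler system, Arch. Ration. Mech. Anal. 235 (2020), 167--194.
\bibitem{DLZ} B. Dehman, G. Lebeau and E. Zuazua, Stabilization and control for the subcritical semilinear wave equation, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 525--551.
\bibitem{GOPW} M. Grasselli, B. Ouyang, A. Poiatti and H. Wu, The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: Existence and long-time behavior of global weak solutions, arXiv:2603.22172.
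\bibitem{GP} M. Grasselli and A. Poiatti, Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential, arXiv:2510.17296.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity, Calc. Var. Partial Differential Equations 9 (1999), 95--124.
\bibitem{Jendoubi} M. A. Jendoubi, Convergence of global and bounded solutions of the wave equation with linear dissipation and analytic nonlinearity, J. Differential Equations 144 (1998), 302--312.
\bibitem{Jendoubi2} M. A. Jendoubi, A simple unified approach to some convergence theorems of L. Simon, J. Funct. Anal. 153 (1998), 187--202.
\bibitem{JL} R. Joly and C. Laurent, Stabilization for the semilinear wave equation with geometric control condition, Anal. PDE 6 (2013), 1089--1119.
\bibitem{KSZ} V. Kalantarov, A. Savostianov and S. Zelik, Attractors for damped quintic wave equations in bounded domains, Ann. Henri Poincar\'e 17 (2016), 2555--2584.
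\bibitem{Kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.
\bibitem{LLN} I. Lasiecka, Y. Li and V. Narciso, Global well-posedness and asymptotic behavior of energy-damped subquintic wave equations, arXiv:2609.29778.
\bibitem{Laurent} C. Laurent, On stabilization and control for the critical Klein--Gordon equation on a 3-D compact manifold, J. Funct. Anal. 260 (2011), 1304--1368.
\bibitem{Lions} J.-L. Lions, Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es, Tome 1, Masson, Paris, 1988.
\bibitem{MLS} F. Meng, C. Liu and C. Sun, Well-posedness and attractors for the sub-quintic weakly damped wave equation with low-regularity forcing on $\R^3$, arXiv:2611.11146.
\bibitem{Morawetz} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.
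\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
\bibitem{Strauss} W. A. Strauss, On weak solutions of semi-linear hyperbolic equations, An. Acad. Brasil. Ci. 42 (1970), 645--651.
\bibitem{Struwe} M. Struwe, On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations, Int. Math. Res. Not. (2006), Art. ID 76737.
\bibitem{WZ} H. Wu and S. Zheng, Convergence to equilibrium for the damped semilinear wave equation with critical exponent and dissipative boundary condition, Quart. Appl. Math. 64 (2006), 167--188.
\bibitem{Zelik} S. Zelik, Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities, Discrete Contin. Dyn. Syst. 11 (2004), 351--392.
\bibitem{Zuazua} E. Zuazua, Exponential decay for the semilinear wave equation with locally distributed damping, Comm. Partial Differential Equations 15 (1990), 205--235.
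\end{thebibliography}
\end{document}
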